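\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ra}{\rightarrow}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dv}{div}

\title{A Torelli theorem for the Zariski topology over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $X$ be a normal projective variety and let $|X|$ be its Zariski topological space. A homeomorphism $\Phi:|X|\ra |Y|$ matches the prime divisors of $X$ with those of $Y$, so it identifies the groups of Weil divisors. We say that $\Phi$ \emph{preserves linear equivalence} if $D_1\sim D_2$ holds exactly when $\Phi(D_1)\sim \Phi(D_2)$. The subject of this paper is the Torelli problem for these data: does such a homeomorphism come from an isomorphism of schemes?

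Koll\'ar, Lieblich, Olsson and Sawin gave a positive answer, which they call the universal Torelli theorem, in dimension at least $2$ over infinite fields. Over finite fields they proved it for Cohen--Macaulay varieties of dimension at least $3$ (\cite[Main Theorem, A]{klos}; see also \cite{book}, where the Cohen--Macaulay condition is needed only over $\FF_2$). This leaves open the case of surfaces over finite fields. Over uncountable algebraically closed fields there are reconstruction theorems which use the topology alone (\cite{klos}, \cite{co}). Nothing of the kind holds for surfaces over $\overline{\FF}_p$: all the smooth projective ones of Picard number $1$ are homeomorphic (\cite{wk}, \cite{klos}). Related results recover a curve from its abstract Jacobian (\cite{zi}) and a function field from its Milnor $K$-theory (\cite{cp}).

We settle the problem for normal projective varieties over all finite fields:

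\begin{thm}\label{main}
Let $X$ and $Y$ be normal projective varieties of dimension at least $2$, each defined over a finite field. Every homeomorphism $\Phi:|X|\ra |Y|$ which preserves linear equivalence is induced by a unique isomorphism of schemes $X\ra Y$.
\end{thm}

\begin{rem}
The two fields are not assumed to have the same characteristic. Together with \cite{klos}, the theorem gives the universal Torelli theorem for all normal, geometrically integral, projective varieties of dimension at least $2$ over any field. The bound on the dimension is sharp, since any permutation of the closed points of $\PP^1_{\FF_q}$ which respects degrees preserves linear equivalence. Normal proper surfaces over finite fields are projective (\cite{ar}), so they are covered as well. We do not treat non-projective varieties of higher dimension.
\end{rem}

As in \cite{klos}, the starting point is that a pencil with reduced base locus consists of all the divisors of its linear system which contain a certain closed set. Such a pencil is therefore visible in the topology. Over finite fields, \cite{klos} combines this with a version of the Fundamental Theorem of Projective Geometry for maps which preserve a high proportion of the lines. On a surface, however, a fixed positive proportion of the pencils of large degree have a non-reduced base point. We replace proportions by the multiplicative structure of the function field.

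The proof has four steps. In the first one we show that the rational functions defining pencils with generically reduced base locus generate the multiplicative group of the function field. The key point is a refinement of this: if a function takes the value $1$ at a closed point $x$, then its factors can be chosen with values at $x$ in the field of constants. The second step shows that $\Phi$ preserves these pencils. In the third step we deduce that $\Phi$ induces isomorphisms between the residue fields of almost all closed points, and in the last one we obtain from them an isomorphism of function fields. The idea of recovering the addition through residue fields goes back to Uchida \cite{uc}, and the use of the projective structure on the multiplicative group to Bogomolov and Tschinkel \cite{bt}.

For surfaces we can go further. In the final section we show that the class group can be replaced by a single integer attached to each curve:

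\begin{thm}\label{degrees}
Let $X$ and $Y$ be normal projective surfaces over finite fields, with ample Cartier divisors $H$ and $H'$. Let $\Phi:|X|\ra |Y|$ be a homeomorphism such that $H'\cdot \Phi(C)=H\cdot C$ for every irreducible curve $C\subset X$. Then $\Phi$ is induced by a unique isomorphism of schemes.
\end{thm}

For instance, the homeomorphisms of $\PP^2_{\FF_q}$ which preserve the degrees of curves are exactly the semilinear transformations.

\section{Set-up and notations}

Varieties are integral. Throughout, $X$ is a normal projective variety of dimension $d\ge 2$ over a finite field of characteristic $p$. We denote by $K$ its function field and by $k=H^0(X,\cO_X)$ its field of constants, which has $q$ elements. We regard $X$ as a variety over $k$. It is then geometrically integral and geometrically normal. The corresponding objects for $Y$ are $K'$, $k'$ and $q'$. The residue field of a closed point $x$ is $\kappa(x)$. A set of negative dimension is empty.

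We fix an ample Cartier divisor $H$ and put $R_m=H^0(X,\cO_X(mH))$. A \emph{section of degree} $m>0$ is a non-zero element of $R_m$. It is \emph{reduced} if its divisor is reduced, and two sections are \emph{coprime} if their divisors have no common component. We fix a generator of the fiber of $\cO_X(H)$ at each closed point $x$, so that a section $a$ has a value $a(x)\in\kappa(x)$.

By Serre's vanishing theorem, for $m\gg 0$ the restriction of an element of $R_m$ to a given finite subscheme can be prescribed arbitrarily. The same holds for the global sections of $\mathcal I_D(mH)$, where $\mathcal I_D$ is the ideal of a divisor. We refer to this as \emph{interpolation}. In particular, we can prevent a section from vanishing identically on finitely many given subvarieties, by prescribing its value at one closed point of each.

\begin{defn}
Two sections $a,b\in R_m$ are \emph{transversal} if the scheme $Z=\{a=b=0\}$ has codimension $2$ and is reduced at its generic points. In this case we call $f=a/b$ a \emph{transversal function} of degree $m$ with \emph{base locus} $Z$.
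\end{defn}

The inverse of a transversal function is transversal. Transversal sections are coprime. They are also reduced: since $H$ is ample and $d\ge 2$, each component of $\dv(a)$ or $\dv(b)$ contains a generic point of $Z$, and there $a,b$ form a regular system of parameters.

For a field extension $F/k$, the group $F^\times/k^\times$ is the projective space of the $k$-vector space $F$. We write $\langle f,g\rangle$ for the line through two of its points. The following lemma is well known (cf. \cite{bt}).

\begin{lem}\label{ftpg}
Let $F/k$ and $F'/k'$ be field extensions with $3\le [F:k]\le\infty$. A group isomorphism $F^\times/k^\times\ra F'^\times/k'^\times$ which maps lines onto lines is induced by a unique isomorphism of fields $F\ra F'$ taking $k$ onto $k'$.
\end{lem}

\begin{proof}
By the Fundamental Theorem of Projective Geometry (\cite[Chapter III]{ba}), the map is induced by a semilinear bijection $\theta:F\ra F'$, unique up to a scalar. Normalize it by $\theta(1)=1$. For $f\neq 0$, the semilinear bijections $g\mapsto\theta(fg)$ and $g\mapsto \theta(f)\theta(g)$ induce the same projective map and agree at $g=1$. Hence they are equal.
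\end{proof}

\section{Proof of the main Theorem}

Let $\Phi$ be as in Theorem \ref{main}. Since $K^\times/k^\times$ is the group of principal divisors, there is a group isomorphism
\[
\psi:K^\times/k^\times\lra K'^\times/k'^\times,\qquad \dv(\psi(f))=\Phi(\dv(f)).
\]
Our goal is to show that $\psi$ maps lines onto lines.

\subsection{First step: factorization into transversal functions.}

This step concerns $X$ alone. We begin with a supply of reduced sections. The device of adding a $p$-th power, which changes the values of a function but not its differential, is taken from Poonen \cite{po}.

\begin{lem}\label{reduced}
Let $D$ be a reduced effective Weil divisor, possibly zero, and let $T$ be a finite set of closed points outside $D$. For every $m\gg0$ there is a reduced section $c\in R_m$ which vanishes on $D$ and takes prescribed non-zero values on $T$.
\end{lem}

\begin{proof}
By interpolation we choose successively:
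\begin{itemize}
\item a section $h\in R_r$ which vanishes at no point of $T$ and on no component of $D$;
\item for any given $j\gg0$, a section $a\in R_j$ which is coprime to $h$, vanishes at no point of $T$, and has order exactly $1$ along each component of $D$;
\item for some $n_0$, a section $b\in R_{j+prn_0}$ which vanishes on $D$ and on no other component of $\dv(a)$, and such that $\varphi=b/(ah^{pn_0})$ has $d\varphi\neq0$.
\end{itemize}
The last condition is obtained by prescribing a $1$-jet at a smooth point outside $\{ah=0\}$. For $n>n_0$ and $w\in R_{rn}$ put
\[
c=bh^{p(n-n_0)}+aw^p=ah^{pn}\bigl(\varphi+(w/h^n)^p\bigr).
\]
Let $E$ be a prime divisor. There are four cases.

If $a$ vanishes on $E$ and $E\not\subset D$, then $c$ does not vanish on $E$.

If $E\subset D$, then $c$ vanishes on $E$ and $\varphi$ is regular at the generic point of $E$. The order of $c$ is $1$ provided that $\varphi+(w/h^n)^p$ is non-zero at one chosen point of $E$, where $\varphi$ is regular and $h\neq 0$.

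If $h$ vanishes on $E$, then $c$ does not vanish on $E$ provided that $w$ is non-zero at one chosen point of $E$.

In the remaining case, $c$ can have order at least $2$ along $E$ only if the form $d\varphi$ vanishes at the generic point of $E$. This happens for finitely many $E$, independent of $n$ and $w$. On each of them we require $c\neq0$ at one chosen point where $ah\neq 0$.

We take the chosen points distinct and outside $T$. Each requirement can be met by prescribing the value of $w$ at one point. The same is true for the values of $c$ on $T$, because $a\neq0$ on $T$ and finite fields are perfect. Hence a suitable $w$ exists for $n\gg0$. The degree of $c$ is $j+prn$, and letting $j$ run over the residues modulo $pr$ we obtain all large degrees.
\end{proof}

Next we produce transversal sections of the same degree. They are built from Galois orbits of members of two auxiliary pencils.

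\begin{lem}\label{padding}
Let $a_1,a_2\in R_m$ be reduced sections, not necessarily coprime, and let $T$ be a finite set of closed points. There exist sections $u,v$ of arbitrarily large degrees, with values in $k^\times$ on $T$, such that $\deg v=m+\deg u$ and $a_iu$ is transversal to $v$ for $i=1,2$.
\end{lem}

\begin{proof}
Let $D_1,\ldots,D_r$ be the components of $\dv(a_1a_2)$. Choose distinct closed points $y_0,\ldots ,y_r$ outside $T$, where $y_0$ is a smooth point of $X$ and $y_j$ is a smooth point of $D_j$ for $j\ge1$. Choose coprime sections $h_1,h_2$, of coprime degrees $n_1,n_2\ge2$, with value $1$ on $T$ and at all the $y_j$. Replacing $h_i$ by $h_i^{n_i}$ repeatedly, we may assume that $n_1,n_2$ are as large as we like.

By interpolation there are $\sigma\in R_{n_1}$ and $\tau\in R_{n_2}$ with the following properties, where $s=\sigma/h_1$ and $t=\tau/h_2$:
\begin{itemize}
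\item $\sigma$ and $\tau$ vanish on $T$;
\item $ds\wedge dt\neq 0$ at $y_0$, and $d(t|_{D_j})\neq0$ at $y_j$ for $j\ge 1$;
\item $\sigma$ is coprime to $h_1$, and $\tau$ vanishes on no component of $\{h_2=0\}$, of $\{h_1=h_2=0\}$ or of $\{h_2=0\}\cap D_j$.
\end{itemize}
The sets $B_1=\{h_1=\sigma=0\}$ and $B_2=\{h_2=\tau=0\}$ have dimension $d-2$, and $B_2$ meets $B_1$ and each $D_j$ in dimension at most $d-3$.

Let $\Delta\subsetneq X$ be the closed set where $h_1h_2a_1a_2=0$ or the map $(s,t)$ to $\mathbb A^2$ is not smooth. Let $W_j\subsetneq D_j$ be the closed set of points where $h_2=0$, or $X$ is singular, or another $D_i$ passes, or the map $t|_{D_j}$ to $\mathbb A^1$ is not smooth. For $\alpha,\beta\in\bar k$ consider the divisors $U_\alpha=\{\sigma=\alpha h_1\}$ and $V_\beta=\{\tau=\beta h_2\}$ of $X_{\bar k}$, and the conditions
\begin{equation}\label{general}
\dim (V_\beta\cap W_j)\le d-3\ \text{ for all } j,\qquad \dim (U_\alpha\cap V_\beta\cap\Delta)\le d-3 .
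\end{equation}
An irreducible set which is not contained in the base locus of a pencil lies in at most one member. So for all but finitely many $\beta$ the first condition holds, $\dim (V_\beta\cap B_1)\le d-3$ and $\dim(V_\beta\cap\Delta)\le d-2$. For such a $\beta$, the second condition holds for all but finitely many $\alpha$. The conditions are open, so there is a non-zero polynomial $F$ over $k$ such that \eqref{general} holds whenever $F(\alpha,\beta)\neq0$.

Since $n_1,n_2$ are coprime, the equation $m+e_1n_1=e_2n_2$ has arbitrarily large solutions. Take a large one, and let $\alpha_1,\ldots,\alpha_{e_1}$ be the conjugates of an element of degree $e_1$ over $k$. The polynomial $\prod_iF(\alpha_i,z)\in k[z]$ is non-zero and has degree $O(e_2)$, while there are at least $q^{e_2}/2$ elements of degree $e_2$. Hence we can choose one of them whose conjugates $\beta_1,\ldots,\beta_{e_2}$ are not roots. Then all the pairs $(\alpha_i,\beta_j)$ satisfy \eqref{general}. Put
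\[
u=\prod_{i}(\sigma-\alpha_ih_1),\qquad v=\prod_{j}(\tau-\beta_jh_2).
\]
These sections are defined over $k$, have the required degrees, and take values in $k^\times$ on $T$.

Let $\zeta$ be a point of codimension at most $2$ in $X_{\bar k}$ where $a_iu$ and $v$ vanish. It lies on $V_\beta$ for one of the chosen $\beta$. Suppose that it also lies on $U_\alpha$ for one of the chosen $\alpha$. Then $\zeta\notin\Delta$ by \eqref{general}, and near $\zeta$ the scheme $\{a_iu=v=0\}$ is the fiber $\{s=\alpha,\ t=\beta\}$ of a smooth map. Otherwise $u$ is a unit at $\zeta$, and $\zeta\in D_j\setminus W_j$ for some component $D_j$ of $\dv(a_i)$. As $a_i$ is reduced, near $\zeta$ our scheme is the fiber over $\beta$ of the smooth map $t|_{D_j}$. In both cases it is smooth of codimension $2$ at $\zeta$.
\end{proof}

We can now state the result on which the rest of the paper depends.

\begin{prop}\label{generation}
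Let $x$ be a closed point of $X$.
\begin{enumerate}
\item[a)] Every class in $\kappa(x)^\times/k^\times$ contains the value of a transversal function which is a unit at $x$.
\item[b)] Every $f\in\cO_{X,x}^\times$ is a product of transversal functions $f_i\in\cO_{X,x}^\times$. They can be chosen of arbitrarily large degrees and with base loci disjoint from a given finite set of closed points.
\item[c)] If moreover $f(x)\in k^\times$, one can choose them with $f_i(x)\in k^\times$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
In this proof all sections are chosen non-zero at $x$. We apply Lemma \ref{padding} with $T$ the union of $\{x\}$ and the given finite set.

For a), take a reduced section $a$ with the desired value at $x$, and use the function $au/v$ given by Lemma \ref{padding}.

We prove b) and c) first for $f=a/b$, where $a,b$ are reduced sections of the same degree. By Lemma \ref{reduced} there is a reduced section $w$, coprime to $ab$, with $w(x)=a(x)^{-1}$. Lemma \ref{padding} applied to $aw$ and $bw$ gives the required factorization
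\[
f=\frac{awu}{v}\cdot\frac{v}{bwu}.
\]

Now let $f$ be arbitrary. We claim that it is a product of reduced sections and their inverses. Write $\dv(f)=\sum\epsilon_iD_i$, where $\epsilon_i=\pm1$ and the $D_i$ are prime divisors not containing $x$, with repetitions allowed. By Lemma \ref{reduced} we choose successively reduced sections $c_i$ with $\dv(c_i)=D_i+E_i$, such that no two of the $E_i$ have a common component. Then $g=f\prod c_i^{-\epsilon_i}$ is a rational section of a multiple of $H$. Its divisor is $E'-E''$, where $E',E''$ are reduced effective divisors with no common component. Choose a reduced section $c$ of large degree which vanishes on $E''$ and on no component of $E'$. The divisor of $gc$ is effective and reduced, so $gc$ is a reduced section by normality. This proves the claim.

Write accordingly $f=\prod a_i^{\epsilon_i}$, with new signs $\epsilon_i$ and reduced sections $a_i$. By Lemma \ref{reduced} we choose successively reduced sections $w_i,w_i'$, coprime to $a_i$ and to all the $w_j,w_j'$ with $j<i$, such that $w_i'$ and $a_iw_i$ have the same degree and the same value at $x$. Then
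\[
f=\prod_i\Bigl(\frac{a_iw_i}{w_i'}\Bigr)^{\epsilon_i}\cdot\prod_i\Bigl(\frac{w_i'}{w_i}\Bigr)^{\epsilon_i}.
\]
Each $a_iw_i/w_i'$ is a quotient of two reduced sections and has value $1$ at $x$. The second product has value $f(x)$. It is also a quotient of two reduced sections, because its numerator and its denominator contain one member of each pair $\{w_i,w_i'\}$. So we are in the case already treated.
\end{proof}

\subsection{Second step: transversal pencils are preserved.}

Pencils cut out by closed subsets are called definable in \cite{klos}. We need the following criterion, which requires no depth assumption beyond normality.

\begin{lem}\label{definable}
Let $a,b\in R_m$ be transversal with base locus $Z$. If $c\in R_m$ vanishes at all the points of $Z$, then $c\in ka+kb$.
\end{lem}

\begin{proof}
We may extend scalars to $\bar k$. The divisor $A=\dv(a)$ is a reduced scheme. The rational function $\rho=(c/b)|_A$ is regular outside $Z$. It is also regular at each generic point of $Z$, since there $b$ generates the maximal ideal of $\cO_A$. Thus $\rho$ is regular outside a closed set $Z_0$ of dimension at most $d-3$. It follows that $\rho$ is regular on the normalization of each component of $A$, hence constant on that component.

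Let $S$ be the intersection of $d-2$ general very ample divisors. It is an irreducible projective surface which misses $Z_0$ and meets every component of $A$. The set $A\cap S$ is connected, being the support of an ample divisor on $S$, and $\rho$ is regular along it. Hence all these constants are equal to the same $\lambda$. Then $c-\lambda b$ vanishes on $A$, so it is a constant multiple of $a$.
\end{proof}

\begin{prop}\label{pencils}
We have $q=q'$. For every transversal function $f$, the map $\psi$ sends the line $\langle 1,f\rangle$ onto the line $\langle 1,\psi(f)\rangle$.
\end{prop}

\begin{proof}
Write $f=a/b$, with base locus $Z$, and put $B=\dv(b)$. By Lemma \ref{definable}, the pencil spanned by $a$ and $b$ is the set of divisors in $|B|$ whose support contains $Z$. So $\Phi$ maps it bijectively onto the set $P$ of divisors in $|\Phi(B)|$ whose support contains $\Phi(Z)$.

The set $P$ is a linear subspace. Indeed, passing through a point is a linear condition if $\Phi(B)$ is Cartier at that point, and it holds for all members of $|\Phi(B)|$ otherwise. Thus $P$ is a projective space over $k'$ with $q+1$ points, which gives $q'\le q$. Transversal functions exist on both varieties by Proposition \ref{generation}, so by symmetry $q=q'$. Hence $P$ is a line. To conclude, write the members of $|B|$ as $\dv(g)+B$ and note that $\Phi(\dv(g)+B)=\dv(\psi(g))+\Phi(B)$.
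\end{proof}

\subsection{Third step: recovering the residue fields.}

Let $x$ be a closed point and $y=\Phi(x)$. By normality, a function is a unit at $x$ if and only if the support of its divisor avoids $x$. Hence $\psi$ maps $\cO_{X,x}^\times/k^\times$ onto $\cO_{Y,y}^\times/k'^\times$.

\begin{prop}\label{residue}
Assume that $[\kappa(x):k]\ge3$. There is an isomorphism of fields $\theta_x:\kappa(x)\ra\kappa(y)$ such that
\[
f'(y)\in k'^\times\cdot\theta_x(f(x))
\]
for every $f\in\cO_{X,x}^\times$ and every representative $f'$ of $\psi(f)$.
\end{prop}

\begin{proof}
Let $f=a/b$ be a transversal function which is a unit at $x$, and suppose that $f(x)=\lambda\in k^\times$. The divisor $B=\dv(b)$ avoids $x$, while $\dv(f-\lambda)+B$ contains $x$. By Proposition \ref{pencils}, the image of the latter divisor is $\dv(f'-\lambda')+\Phi(B)$ for some $\lambda'\in k'$. It contains $y$ and $\Phi(B)$ does not, so $f'(y)=\lambda'$.

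By Proposition \ref{generation} c), the implication $f(x)\in k^\times\Rightarrow f'(y)\in k'^\times$ now holds for all $f\in\cO_{X,x}^\times$. The converse follows by symmetry. Therefore $\psi$ induces a group isomorphism
\[
\psi_x:\kappa(x)^\times/k^\times\lra\kappa(y)^\times/k'^\times .
\]
By Proposition \ref{generation} a), every line through $1$ in the source has the form $\langle1,f(x)\rangle$, with $f$ transversal and $f(x)\notin k$. All the elements of $\langle 1,f\rangle$ are then units at $x$, and Proposition \ref{pencils} shows that $\psi_x$ maps $\langle 1,f(x)\rangle$ onto $\langle1,f'(y)\rangle$. Any other line is a multiplicative translate of a line through $1$. So $\psi_x$ maps all lines onto lines, and Lemma \ref{ftpg} provides $\theta_x$.
\end{proof}

\subsection{Fourth step: recovering the function field.}

The constants in Proposition \ref{residue} may depend on $x$. This is harmless because they lie in a finite set.

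\begin{proof}[Proof of Theorem \ref{main}]
Let $f\in K\setminus k$, and let $f',g'$ represent $\psi(f)$ and $\psi(1+f)$. Let $x$ be a closed point of degree at least $3$ at which $f$ and $1+f$ are units, and put $y=\Phi(x)$. Since $\theta_x$ is additive, Proposition \ref{residue} gives
\[
g'(y)=\lambda+\mu f'(y)\qquad\text{for some }\lambda,\mu\in k'.
\]
Only finitely many closed points have degree at most $2$, so these points $y$ are dense in $Y$. Hence the rational function $\prod_{\lambda,\mu\in k'}(g'-\lambda-\mu f')$ is zero, and so is one of its factors. This means that $\psi(1+f)\in\langle1,\psi(f)\rangle$.

Applying this to the scalar multiples of $f$, we see that $\psi$ maps $\langle1,f\rangle$ into $\langle1,\psi(f)\rangle$. It maps it onto this line, since both have $q+1$ points. As $\psi$ is multiplicative, it maps every line onto a line. By Lemma \ref{ftpg} it is induced by a field isomorphism $\theta:K\ra K'$.

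For a non-empty open set $U\subset X$, the ring $\cO_X(U)$ consists of the functions none of whose polar divisors meets $U$, by normality. Since $\dv(\theta(f))=\Phi(\dv(f))$, we get $\theta(\cO_X(U))=\cO_Y(\Phi(U))$. Thus $\Phi$ and $\theta$ define an isomorphism of schemes. Any isomorphism with underlying map $\Phi$ induces $\psi$, so uniqueness follows from Lemma \ref{ftpg}.
\end{proof}

\section{Case of polarized surfaces}

In this section we prove Theorem \ref{degrees}, by showing that $\Phi$ preserves linear equivalence. We recover first the sizes of the residue fields, then the intersection form, and finally the principal divisors.

We use some standard facts about a normal projective surface $X$ over a finite field. Every Weil divisor is $\mathbb Q$-Cartier (\cite{ar}, see also \cite[Theorem 4.5]{ta}). The group $\Cl(X)$ is finitely generated and its numerically trivial classes are torsion, because the same holds for the Picard group of a resolution. By the Hodge Index Theorem, $\|\delta\|^2=-\delta^2$ is positive definite, modulo torsion, on
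\[
\Lambda=\{\delta\in\Cl(X)\mid \delta\cdot H=0\}.
\]
We write $N(x)=\#\kappa(x)$. We say that a divisor \emph{meets a curve transversally} if their intersection is finite, reduced and contained in the smooth locus of the surface.

By Poonen's Bertini theorem (\cite[Theorem 1.2]{po}), every large multiple of a very ample divisor is linearly equivalent to a smooth curve which avoids $\Sing X$. Replacing $H$ and $H'$ by the same multiple, we may thus assume that $|H|$ contains such a curve $\Gamma$, and similarly on $Y$. Being ample, $\Gamma$ is geometrically connected.

Let $S_m$ be the set of effective Weil divisors $D$ with $D\cdot H=mH^2$. It is the disjoint union of the linear systems $|mH+\delta|$ for $\delta\in\Lambda$.

\begin{lem}\label{mass}
The set $S_m$ is finite. If $\mu_m$ is the uniform probability measure on it, then for each $\delta\in\Lambda$ the limit $p_\delta=\lim_m\mu_m(|mH+\delta|)$ exists and is positive. Moreover $\sum_\delta p_\delta=1$.
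\end{lem}

\begin{proof}
The restriction of $iH+\delta$ to $\Gamma$ has degree $iH^2$. Put $P(i)=iH^2+1-g(\Gamma)$ and consider the increments
\[
h^0(iH+\delta)-h^0((i-1)H+\delta).
\]
By Riemann--Roch on $\Gamma$, there is an $i_0$ independent of $\delta$ such that they are at most $P(i)$ for $i\ge i_0$, and uniformly bounded for $0\le i<i_0$. By Serre's vanishing theorem they equal $P(i)$ when $i$ is large in terms of $\delta$. In particular
\[
e_m(\delta)=h^0(mH+\delta)-h^0(mH)
\]
is eventually equal to a constant $e(\delta)$, and $h^0(mH)=\sum_{i=0}^mP(i)+O(1)$.

Since the ample cone is open, there is an $\varepsilon>0$ such that $h^0(iH+\delta)=0$ for $i<\varepsilon\|\delta\|$. Thus $S_m$ is finite. Summing the increments from this value of $i$ on, we obtain
\[
e_m(\delta)\le O(1)-\sum_{0\le i<\varepsilon\|\delta\|}P(i)\le c_1-c_2\|\delta\|^2
\]
whenever $|mH+\delta|\neq\emptyset$, with $c_1,c_2>0$ independent of $m$ and $\delta$. By dominated convergence, the limits exist and $p_\delta=q^{e(\delta)}/\sum_{\delta'}q^{e(\delta')}$.
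\end{proof}

Thanks to this lemma, limits of probabilities can be computed one linear system at a time. For a finite set $T\supset\Sing X$ of closed points, let $\mu_{m,T}$ be the measure $\mu_m$ conditioned on the event $D\cap T=\emptyset$.

\begin{lem}\label{sieve}
The following statements hold as $m\ra\infty$.
\begin{enumerate}
\item[a)] For a smooth closed point $x$, we have $\mu_m(x\in D)\ra N(x)^{-1}$.
\item[b)] For a Cartier class $\delta\in\Lambda$, we have $\lim\mu_{m,T}(|mH+\delta|)\ge p_\delta$.
\item[c)] If $C$ is an irreducible curve and $\Sing C\subset T$, then
\[
\limsup\mu_{m,T}(D\text{ does not meet $C$ transversally})\le\sum_{x\in C\setminus T}N(x)^{-2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
By interpolation, a) holds in each linear system. A divisor which avoids $T$ is Cartier. In each Cartier class the probability of avoiding $T$ tends to the same positive number $\pi=\prod_{x\in T}(1-N(x)^{-1})$. This gives b).

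It suffices to prove c) in a fixed Cartier class. For $m\gg 0$ a random section of $mH+\delta$ restricts to a uniformly distributed section $s$ of the line bundle $M=\cO_C(mH+\delta)$. The probability that $s=0$ tends to zero. For a fixed closed point $x\in C\setminus T$, the probability that $D$ avoids $T$ and $s$ vanishes doubly at $x$ tends to $\pi N(x)^{-2}$, by interpolation.

If $M(-2x)$ has a non-zero section, then $h^0(M(-2x))\le\deg M-2\deg x+h^0(\cO_C)$, while $h^0(M)\ge \deg M+\chi(\cO_C)$. So the probability that $s$ is non-zero and vanishes doubly at $x$ is $O(N(x)^{-2})$, uniformly in $m$ and $x$. The series $\sum_{x\in C}N(x)^{-2}$ converges, and c) follows by dominated convergence.
\end{proof}

We now bring in $\Phi$. We restrict $m$ to the multiples of $H'^2$ and define $m'$ by $mH^2=m'H'^2$. By hypothesis $\Phi$ identifies $S_m$ with the corresponding set $S'_{m'}$ on $Y$, and hence it identifies the measures. Put $\Sigma=\Sing X\cup\Phi^{-1}(\Sing Y)$. Lemma \ref{sieve} a) gives
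\begin{equation}\label{norms}
N(\Phi(x))=N(x)\qquad\text{for all closed points }x\notin\Sigma .
\end{equation}

\begin{prop}\label{intersection}
For all Weil divisors $D_1,D_2$ on $X$ we have
\[
(D_1\cdot D_2)\log q=(\Phi(D_1)\cdot\Phi(D_2))\log q' .
\]
\end{prop}

\begin{proof}
Let $C_1,\ldots,C_r$ be irreducible curves and let $\delta\in\Lambda$ be a Cartier class. Choose a finite set $T$ containing $\Sigma$ and all the sets $\Sing C_i$ and $\Phi^{-1}(\Sing\Phi(C_i))$. We take it so large that
\[
2\sum_i\sum_{x\in C_i\setminus T}N(x)^{-2}<p_\delta .
\]
We apply Lemma \ref{sieve} to $(X,T)$ and to $(Y,\Phi(T))$, and use \eqref{norms}. For every large $m$ as above we find a divisor $D\in|mH+\delta|$ avoiding $T$, such that $D$ meets each $C_i$ transversally and $\Phi(D)$ meets each $\Phi(C_i)$ transversally. Then
\begin{equation}\label{count}
(C_i\cdot D)\log q=\sum_{x\in C_i\cap D}\log N(x)=(\Phi(C_i)\cdot\Phi(D))\log q' .
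\end{equation}

Let $E$ be a divisor such that $\Phi(E)$ is numerically trivial. Then $E\cdot H=0$. Taking for the $C_i$ the components of $E$, we get from \eqref{count} that $E\cdot\delta=0$ for every Cartier class $\delta\in\Lambda$. Hence $E$ is numerically trivial. By symmetry, $\Phi$ induces an isomorphism $\Cl(X)\otimes\mathbb Q\ra\Cl(Y)\otimes\mathbb Q$.

Both sides of the desired equality are therefore bilinear forms on $\Cl(X)\otimes\mathbb Q$. Taking curves $C_i$ which span this space, we see from \eqref{count} that the forms agree when the second argument is $mH+\delta$, with $\delta$ Cartier and $m$ large. These classes span the space, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degrees}]
Let $f=a/b$ be a transversal function of degree $m$ whose base locus $Z$ avoids $\Sigma$. We claim that $\Phi(\dv(f))$ is principal if $m$ is larger than a constant independent of $f$.

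Any two of the sections $a$, $b$, $a+b$ are transversal with base locus $Z$. Let $A'$, $B'$, $C'$ be the images under $\Phi$ of their divisors. These are reduced curves, and any two of them meet exactly in the set $\Phi(Z)$, which consists of smooth points of $Y$. By Proposition \ref{intersection} and \eqref{norms},
\[
(A'\cdot C')\log q'=(B'\cdot C')\log q'=\sum_{y\in\Phi(Z)}\log N(y).
\]
So all the local intersection numbers are $1$, and $A'$ and $B'$ cut out on $C'$ the same Cartier divisor $\Phi(Z)$. Hence the sheaf $\cO_Y(A'-B')$, which is invertible along $C'$, has trivial restriction to $C'$. We get an exact sequence
\[
0\lra\cO_Y(A'-B'-C')\lra\cO_Y(A'-B')\lra\cO_{C'}\lra0 .
\]

By Proposition \ref{intersection} and Nakai's criterion, some multiple $L=r\,\Phi(\Gamma)$ is an ample Cartier divisor. By the same proposition, $A'-B'-C'$ is numerically equivalent to $-m\,\Phi(\Gamma)$. As the torsion of $\Cl(Y)$ is finite, the first sheaf in the sequence has the form $\mathcal F(-\lfloor m/r\rfloor L)$, where $\mathcal F$ belongs to a fixed finite set of reflexive sheaves. These sheaves have depth $2$ at closed points. The Lemma of Enriques--Severi--Zariski (\cite[Exp. XII, \S1]{sga}) then gives $H^1(Y,\mathcal F(-jL))=0$ for $j\gg0$. Therefore, for $m$ large, the section $1$ of $\cO_{C'}$ lifts to $\cO_Y(A'-B')$. Thus $A'-B'$ is linearly equivalent to an effective divisor. Since it has degree zero, it is principal. This proves the claim.

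Every $f\in K^\times$ is a unit at some closed point. By Proposition \ref{generation} b), it is then a product of functions to which the claim applies. So $\Phi$ maps principal divisors to principal divisors, and by symmetry so does $\Phi^{-1}$. Theorem \ref{main} now applies.
\end{proof}

\end{document}
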